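# Exact balayage representations of BMO on hyperbolic nets and on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that every compactly supported Dunkl–BMO function is a bounded function plus the balayage of a Carleson measure. We remove both the support hypothesis and the bounded term, and we determine the sets on which the measure can be placed: they are exactly the relatively dense subsets of the hyperbolic upper half-space. We also show that every BMO function is, modulo constants, the balayage of a measure on a single graph whose density has constant modulus. The results hold for a general class of kernels and doubling measures.

## 1. Introduction

### Setting

Functions and measures are real-valued. Let $G$ be a finite group of orthogonal maps of $\mathbb R^N$, and let $\omega$ be a $G$-invariant, absolutely continuous doubling measure. Put
$$V(x,r)=\omega(B(x,r)),\qquad d(x,y)=\min_{\sigma\in G}|x-\sigma y|,\qquad \mathbb H=\mathbb R^N\times(0,\infty).$$
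The space BMO, with seminorm $\|\cdot\|_*$, and the atomic Hardy space $H^1$ are defined using $\omega$ and Euclidean balls [CW]. Fix $0<\beta\le\frac12$ and set
$$\Psi_t(x,y)=\frac1{V(x,t+d(x,y))}\Big(\frac t{t+d(x,y)}\Big)^\beta,\qquad \Phi_t(x,y)=\Big(\frac t{t+|x-y|}\Big)^\beta\Psi_t(x,y).$$
Throughout, $k_t(x,y)$ is a continuous kernel, of class $C^1$ in $x$ and $y$, with the following properties.

* **(K1)** $|k_t|+t|\nabla_xk_t|+t|\nabla_yk_t|\le C\Phi_t$.
* **(K2)** For each $A\ge1$ there is $c_A>0$ such that $k_t(x,y)\ge c_A/V(x,t)$ when $|x-y|\le At$.

No symmetry, normalization or semigroup law is assumed.

**The Dunkl kernels.** Let $\omega$ be a Dunkl measure with nonnegative multiplicity, and let $h_t$ and $p_t$ be the Dunkl heat and Poisson kernels. By [DH, §3],
$$h_{t^2}+t|\nabla_{x,y}h_{t^2}|\lesssim\Big(1+\frac{|x-y|}t\Big)^{-2}\frac{e^{-cd(x,y)^2/t^2}}{V(x,t)},$$
$$p_t+t|\nabla_{x,y}p_t|\lesssim\frac1{V(x,t+d(x,y))}\,\frac t{t+|x-y|}.$$
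By [ADH, §4], $h_{t^2}(x,y)\gtrsim V(x,t)^{-1}e^{-C|x-y|^2/t^2}$. Subordination gives $p_t\gtrsim\int_1^2h_{t^2/(4u)}\,du$. Hence both $k_t=p_t$ and $k_t=h_{t^2}$ satisfy (K1) and (K2) with $\beta=\frac12$.

A signed Radon measure $\mu$ on $\mathbb H$ is *Carleson* if
$$\|\mu\|_{\mathcal C}=\sup_{x,r}\frac{|\mu|(B(x,r)\times(0,r))}{V(x,r)}<\infty.$$
Following [G], put $\tilde k_t(x,y)=k_t(x,y)-\mathbf 1_{\{t>1\}}k_t(0,y)$ and
$$\widetilde S\mu(x)=\int_{\mathbb H}\tilde k_t(x,y)\,d\mu(y,t).$$
For finite $\mu$, the ordinary balayage is $S\mu(x)=\int k_t(x,y)\,d\mu(y,t)$.

### Known results

Carleson [C] proved that a compactly supported $f\in\mathrm{BMO}(\mathbb R^N)$ has the form $g+S\mu$, with $g$ bounded and $\mu$ Carleson; see also [GJ, W]. Uchiyama [U1] placed $\mu$ on a single graph:
$$f=b_0+\int P_{t(y)}(\cdot-y)\,b_1(y)\,dy,\qquad b_0,b_1\in L^\infty.$$
Chen, Duong, Li, Song and Yan [CDLSY] extended Carleson's theorem to operators with Gaussian heat kernel bounds.

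For the Dunkl kernels, Guo [G, Theorem 1.1 and §5] proved that $\|\widetilde S\mu\|_*\lesssim\|\mu\|_{\mathcal C}$, and that every compactly supported $f\in\mathrm{BMO}$ equals $g+\widetilde S\mu$ modulo constants, with $\|g\|_\infty+\|\mu\|_{\mathcal C}\lesssim\|f\|_*$. The graph form is also obtained there. All these representations contain a bounded term, and none prescribes the support of $\mu$.

Prescribed supports have been studied for other spaces. For $\ell^1$-sums of Poisson kernels in $L^1(\mathbb T)$ [B], and for sampling in analytic Hardy spaces [T], the criterion is nontangential density at almost every boundary point. The criterion for BMO turns out to be different.

### New results

For $R\ge1$ let
$$H_R(x,r)=\{(y,t):|y-x|\le Rr,\ r/R\le t\le Rr\}.$$
Call $E\subset\mathbb H$ a *net* if, for some $R$, it meets every $H_R(x,r)$. Equivalently, the hyperbolic distance to $E$ is bounded. The number $R$ may be arbitrarily large.

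For $u\in L^1(\omega)$ put
$$Ku(y,t)=\int k_t(x,y)u(x)\,d\omega(x),\qquad \mathcal N_Eu(x)=\sup_{(y,t)\in E,\ |x-y|<t}|Ku(y,t)|,$$
where $\sup\emptyset=0$.

**Theorem A.** *For a Borel set $E\subset\mathbb H$ the following are equivalent.*

* **(a)** *$E$ is a net.*
* **(b)** *There is $C$ such that every $f\in\mathrm{BMO}$ equals $c+\widetilde S\mu$, where $c\in\mathbb R$ and $\mu$ is a purely atomic measure on $E$ with $\|\mu\|_{\mathcal C}\le C\|f\|_*$.*
* **(c)** *Every $f\in\mathrm{BMO}$ equals $g+\widetilde S\mu$, where $g\in L^\infty$ and $\mu$ is a Carleson measure concentrated on $E$.*
* **(d)** *$H^1=\{u\in L^1:\mathcal N_Eu\in L^1\}$, and $\|u\|_{H^1}\approx\|\mathcal N_Eu\|_1$.*

*If $f$ has compact support, the measure in (b) can be chosen finite, and then $f=S\mu$ a.e.*

**Theorem B.** *Suppose that $\mathcal T\subset(0,\infty)$ meets every interval $[r/R,Rr]$, for some $R\ge 1$. Then there is $C$ with the following property. For every $f\in\mathrm{BMO}$ and every $\lambda>C\|f\|_*$ there are $c\in\mathbb R$ and measurable maps $t:\mathbb R^N\to\mathcal T$ and $\varepsilon:\mathbb R^N\to\{-1,1\}$ such that*
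$$f(x)=c+\lambda\int_{\mathbb R^N}\tilde k_{t(y)}(x,y)\,\varepsilon(y)\,d\omega(y)\quad\text{for a.e. }x.$$

Thus in the Uchiyama–Guo formula one can take $b_0$ constant and $|b_1|$ constant, for every BMO function. The condition on $\mathcal T$ is necessary, by Theorem A.

**Corollary C.** *If $E$ is a net and $u\in L^1$, then $\|u\|_{H^1}\approx\sup|\int u\,S\mu\,d\omega|$. The supremum is over finitely supported $\mu$ on $E$ with $\|\mu\|_{\mathcal C}\le1$, and it is infinite when $u\notin H^1$.*

This removes the principal values and the term $\|u\|_1$ from [G, Theorem 1.3].

For the Dunkl kernels and $E=\mathbb H$, statement (d) is due to [ADH, DH]. To my knowledge, Theorems A and B are new even for the classical Poisson kernel. The sources of the techniques are credited where they are used.

## 2. Preliminaries

Implicit constants depend on the structural data. In statements about a net they may also depend on $R$. Doubling on $\mathbb R^N$ gives $\gamma>0$ and $D\ge1$ such that
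$$A^\gamma V(x,r)\lesssim V(x,Ar)\lesssim A^DV(x,r)\qquad(A\ge1).$$
Doubling and $G$-invariance give $\Psi_t(x,y)\approx\Psi_t(y,x)$.

For a ball $B$ of radius $r$ and $\eta>0$, put
$$\Theta_B^\eta(y,t)=\min(1,r/t)^\eta\int_B\Psi_t(x,y)\,d\omega(x).$$

**Lemma 1.**

1. *If $|x-x'|,|y-y'|\le At$ and $t/A\le t'\le At$, then $\Psi_{t'}(x',y')\approx_A\Psi_t(x,y)$. The same holds for $\Phi$.*
2. *The integrals of $\Psi_t(x,y)$ in $x$ and in $y$ are $\lesssim1$.*
3. *If $s\le t$, then $\int\Psi_s(x,y)\Psi_t(y,z)\,d\omega(y)\lesssim\Psi_t(x,z)$.*
4. *$\int\Theta^\eta_B\,d|\mu|\lesssim_\eta\|\mu\|_{\mathcal C}\,\omega(B)$.*

*Proof.* Part 1 follows from doubling. Part 2 follows by summing over dyadic $d$-annuli, since $\omega\{y:d(x,y)<r\}\le|G|V(x,r)$.

For part 3 let $L=t+d(x,z)$. Where $t+d(y,z)\ge L/2$, we have $\Psi_t(y,z)\lesssim\Psi_t(x,z)$. Elsewhere $d(x,y)>L/2$, so $\Psi_s(x,y)\lesssim\Psi_t(x,z)$. In each case integrate the other factor using part 2.

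For part 4 we may assume $\eta\le\beta$. Write $B=B(x_0,r)$ and $U_m=\{(y,t):t+d(x_0,y)<2^mr\}$. Then
$$|\mu|(U_m)\le|G|\,\|\mu\|_{\mathcal C}V(x_0,2^mr).$$
On $U_1$ we have $\Theta^\eta_B\lesssim1$. If $m\ge1$, $(y,t)\in U_{m+1}\setminus U_m$ and $x\in B$, then $\Psi_t(x,y)\lesssim(t/(2^mr))^\eta/V(x_0,2^mr)$. So $\Theta_B^\eta\lesssim2^{-m\eta}\omega(B)/V(x_0,2^mr)$ there. Sum over $m$. ∎

A *test function* on a ball $B$ is a bounded $h$ that vanishes off $B$ and has $\int h\,d\omega=0$. The seminorm $\|f\|_*$ is comparable to the supremum of $\omega(B)^{-1}|\int fh\,d\omega|$ over all $B$ and all such $h$ with $|h|\le1$. If $B$ has center $x_0$ and radius $r$, then
$$|Kh(y,t)|\lesssim\|h\|_\infty\min(1,r/t)\int_B\Phi_t(x,y)\,d\omega(x)\le\|h\|_\infty\Theta^1_B(y,t).\tag{1}$$
For $t\le r$ this is (K1). For $t>r$, subtract $k_t(x_0,y)$ and use the gradient bound.

Similarly, if $B=B(0,r)$ with $r\ge1$, then $\int_B|\tilde k_t(x,y)|\,d\omega(x)\lesssim_r\Theta_B^1(y,t)$. By Lemma 1(4), the integral defining $\widetilde S\mu$ therefore converges absolutely a.e. and in $L^1_{\rm loc}$ for every Carleson $\mu$. Fubini's theorem and (1) give
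$$\int h\,\widetilde S\mu\,d\omega=\int Kh\,d\mu,\qquad\|\widetilde S\mu\|_*\lesssim\|\mu\|_{\mathcal C}.\tag{2}$$

We use the dyadic grid $\mathcal D=\bigcup_{j\in\mathbb Z}\mathcal D_j$, where
$$\mathcal D_j=\big\{2^j\big([0,1)^N+m+(-1)^j(\tfrac13,\dots,\tfrac13)\big):m\in\mathbb Z^N\big\}.$$
Every bounded set lies in one of its cubes. We write $x_Q$ and $\ell_Q$ for the center and side of $Q$, and $f_Q$ for the $\omega$-average of $f$ on $Q$. For a sequence $\alpha=(\alpha_Q)$ put
$$\|\alpha\|_{\mathcal C}=\sup_{I\in\mathcal D}\frac1{\omega(I)}\sum_{Q\subset I}|\alpha_Q|\,\omega(Q).$$
Given points $z_Q=(y_Q,t_Q)\in H_R(x_Q,\ell_Q)$, we have
$$\mu_\alpha:=\sum_Q\alpha_Q\,\omega(Q)\,\delta_{z_Q},\qquad\|\mu_\alpha\|_{\mathcal C}\lesssim_R\|\alpha\|_{\mathcal C}.\tag{3}$$
Indeed, $z_Q\in B(x,r)\times(0,r)$ forces $\ell_Q\le Rr$ and $|x_Q-x|\le(1+R^2)r$.

## 3. Approximation by bumps

A *$Q$-bump* is a $C^1$ function $a$ supported in $2Q$ with $|a|\le1$ and $|\nabla a|\le1/\ell_Q$. The next lemma adapts to doubling measures the $\varepsilon$-approximation method of Varopoulos [V], in the dyadic form of [HR, MZ].

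**Lemma 2.** *Let $\|f\|_*\le1$. There are a family $\mathcal A\subset\mathcal D$ with $\|\mathbf 1_{\mathcal A}\|_{\mathcal C}\lesssim1$, uniformly bounded multiples $a_Q$ of $Q$-bumps, and a function $g$ with $\|g\|_\infty\le\frac14$, such that for every test function $h$,*
$$\int(f-g)h\,d\omega=\sum_{j\in\mathbb Z}\ \sum_{Q\in\mathcal A\cap\mathcal D_j}\int a_Qh\,d\omega.\tag{4}$$
*If $f$ vanishes off $Q_0\in\mathcal D$, we can also arrange the following.*

* *$g$ vanishes a.e. off $Q_0$, and $\sum_{Q\in\mathcal A}\omega(Q)\lesssim\omega(Q_0)$.*
* *The sums $F_j=\sum_{Q\in\mathcal A,\ \ell_Q>2^j}a_Q$ are finite sums, satisfy $|F_j|\le\|f\|_\infty$, and tend a.e. to $f-g$ as $j\to-\infty$.*

*Proof. Stopping cubes.* Fix $Q_0\in\mathcal D$. We define a family $\mathcal F$ from the top down, writing $\pi Q$ for the smallest member of $\mathcal F$ containing $Q$. First put $Q_0$ and all its ancestors in $\mathcal F$. Any other cube $Q$, with parent $\widehat Q$, belongs to $\mathcal F$ exactly when $|f_Q-f_{\pi\widehat Q}|>\frac14$. Set $c_Q=f_{\pi Q}$, so that $|c_Q-f_Q|\le\frac14$.

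Let $J\in\mathcal F$, and let $Q_i$ be the maximal members of $\mathcal F$ strictly inside $J$. Then
$$\int_J|f-f_J|^2d\omega\ge\sum_i\Big(|f_{Q_i}-f_J|^2\omega(Q_i)+\int_{Q_i}|f-f_{Q_i}|^2d\omega\Big).$$
Iterating and using the John–Nirenberg inequality, we get
$$\sum_{Q\in\mathcal F,\ Q\subsetneq J}|f_Q-f_{\pi\widehat Q}|^2\omega(Q)\lesssim\omega(J).$$
The chain of ancestors of $Q_0$ satisfies a Carleson condition by reverse doubling. Hence $\|\mathbf 1_{\mathcal F}\|_{\mathcal C}\lesssim1$.

*The bumps.* For each $j$ take a smooth nonnegative partition of unity $(\theta_Q)_{Q\in\mathcal D_j}$ with $\operatorname{supp}\theta_Q\subset2Q$ and $|\nabla\theta_Q|\lesssim2^{-j}$. Define
$$F_j=\sum_{Q\in\mathcal D_j}c_Q\theta_Q,\qquad a_Q=\theta_Q\sum_{P\in\mathcal D_{j-1}}(c_P-c_Q)\theta_P\quad(Q\in\mathcal D_j).$$
Then $F_{j-1}-F_j=\sum_{Q\in\mathcal D_j}a_Q$. Only cubes $P\subset4Q$ contribute to $a_Q$, and for these $|c_P-c_Q|\lesssim1$. So $a_Q$ is a bounded multiple of a $Q$-bump. Likewise $|\nabla F_j|\lesssim2^{-j}$. Let $\mathcal A=\{Q:a_Q\not\equiv0\}$.

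*Packing.* For $J\in\mathcal D$ let $\mathcal B(J)=\{Q:\ell_Q\le2\ell_J,\ 4Q\cap\partial J\ne\emptyset\}$. For $Q\in\mathcal B(J)$ choose a dyadic cube $Q'\subset J$ of side $\ell_Q/2$ whose closure meets $4Q\cap\partial J$. The concentric cube $\frac12Q'$ lies in $6Q$, and its points have distance between $\ell_Q/8$ and $\ell_Q/2$ from $\partial J$. These cubes therefore have bounded overlap, and doubling gives
$$\sum_{Q\in\mathcal B(J)}\omega(Q)\lesssim\omega(J).$$

If $Q\in\mathcal A$, some $P\subset4Q$ of side $\ell_Q/2$ has $\pi P\ne\pi Q$. One of $\pi P,\pi Q$ then contains exactly one of $P,Q$. Thus $Q\in\mathcal B(J)$ for some $J\in\mathcal F$. Suppose also that $Q\subset I\in\mathcal D$. Either $Q\in\mathcal B(I)$, or $\partial J$ meets the interior of $I$, which forces $J\subset I$. Therefore
$$\sum_{Q\in\mathcal A,\ Q\subset I}\omega(Q)\lesssim\omega(I)+\sum_{J\in\mathcal F,\ J\subset I}\omega(J)\lesssim\omega(I).$$

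*Limits.* By packing, $\sum_{\ell_Q\le1}|a_Q|\in L^1_{\rm loc}$. So $F_j$ converges to some $F$, a.e. and in $L^1_{\rm loc}$, as $j\to-\infty$. Since $\sum_{Q\in\mathcal D_j}f_Q\theta_Q\to f$ at Lebesgue points, $g=f-F$ satisfies $|g|\le\frac14$ a.e. As $j\to+\infty$, the gradient bound gives $\int F_jh\,d\omega\to0$. This proves (4).

*Compact support.* If $f$ vanishes off $Q_0$, redefine $c_Q=0$ for $Q\not\subset Q_0$. Then $c_Q$ still depends only on $\pi Q$. If $Q\cap Q_0=\emptyset$, then $f_Q=0$. If $Q\supsetneq Q_0$, then $|f_Q|\lesssim1$, by comparison with an adjacent cube of the same size. Thus $|c_Q-f_Q|\lesssim1$ always, and $|c_Q-f_Q|\le\frac14$ when $\ell_Q\le\ell_{Q_0}$. The argument above still applies.

Now $F_j=0$ for $2^j>\ell_{Q_0}$, $|F_j|\le\|f\|_\infty$, and $F=0$ off $\overline{Q_0}$. Each $Q\in\mathcal A$ has $\ell_Q\le2\ell_{Q_0}$ and $4Q\cap Q_0\neq\emptyset$. The extra assertions follow. ∎

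## 4. Exact expansion on an arbitrary net

Fix any points $z_P=(y_P,t_P)\in H_R(x_P,\ell_P)$, $P\in\mathcal D$, and put $\psi_P=\omega(P)\,k_{t_P}(\cdot,y_P)$. By (K1), (K2) and Lemma 1(1),
$$\psi_P\ge c_0\mathbf 1_P,\qquad\psi_P(x)+\ell_P|\nabla\psi_P(x)|\lesssim\omega(P)\,\Phi_{\ell_P}(x,x_P),\tag{5}$$
for some $c_0>0$.

When $R$ is large, one generation of the $\psi_P$ need not approximate a bump well. Positivity still allows each generation to remove a small fixed fraction of the error. This device goes back to Uchiyama [U2].

**Lemma 3.** *There is $\eta>0$ such that every $Q$-bump $a$ has a pointwise expansion $a=\sum_{\ell_P<\ell_Q}\alpha_P\psi_P$ with*
$$|\alpha_P|\lesssim(\ell_P/\ell_Q)^\eta\,\omega(Q)\,\Psi_{\ell_Q}(x_P,x_Q).\tag{6}$$
*Moreover $\sum_P|\alpha_P|\psi_P\lesssim1$ and $\sum_P|\alpha_P|\omega(P)\lesssim\omega(Q)$.*

*Proof.* Let $W=C\omega(Q)\Psi_{\ell_Q}(\cdot,x_Q)$, with $C$ chosen so that $W\ge1$ on $2Q$. Then $W\lesssim1$ and $\int W\,d\omega\lesssim\omega(Q)$. For dyadic $s\le\ell_Q$, (5) and Lemma 1(1)–(3) give
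$$c_0\le m_s:=\sum_{\ell_P=s}\psi_P\le C_0$$
and
$$\sum_{\ell_P=s}\omega(P)\,\Psi_s(x,x_P)\big(W(x)+W(x_P)\big)\lesssim W(x).\tag{7}$$

Let $0<\delta<1$ and $s\le\delta\ell_Q$. Suppose that $v\in C^1$ satisfies $|v|\le W$ and $|\nabla v|\le\delta W/s$. Then
$$|v(x)-v(y)|\lesssim(\delta|x-y|/s)^\beta\big(W(x)+W(y)\big).\tag{8}$$
For $|x-y|\le s/\delta$ this follows from the gradient bound and Lemma 1(1). Otherwise it follows from the size bound.

For $0<\tau\le1/C_0$ define
$$v^+=v-\tau\sum_{\ell_P=s}v(x_P)\psi_P=(1-\tau m_s)v+\tau\sum_{\ell_P=s}\big(v-v(x_P)\big)\psi_P.$$
The first series and its gradient converge locally uniformly. We estimate $v^+$ from the second expression, using (5), (7), (8) and the inequality $(|x-y|/s)^\beta\Phi_s(x,y)\le\Psi_s(x,y)$. We estimate $\nabla v^+$ from the first expression, using (5) and (7). This gives
$$|v^+|\le(1-\tau c_0+\tau C_1\delta^\beta)W,\qquad|\nabla v^+|\le(\delta+\tau C_1)W/s,$$
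with $C_1\ge C_0$ independent of $Q,s,\delta,\tau$.

Take $\tau=1/(4C_1)$, and take a power of two $\delta\le\frac14$ with $C_1\delta^\beta\le c_0/2$. With $q=1-\tau c_0/2\in[\frac12,1)$ we obtain
$$|v^+|\le qW,\qquad|\nabla v^+|\le qW/s.$$

Now put $s_n=\delta^n\ell_Q$, $v_0=a$, and
$$v_n=v_{n-1}-\tau\sum_{\ell_P=s_n}v_{n-1}(x_P)\psi_P.$$
By induction, $|v_n|\le q^nW$ and $|\nabla v_n|\le q^nW/s_n$. Set $\alpha_P=\tau v_{n-1}(x_P)$ if $\ell_P=s_n$ with $n\ge1$, and $\alpha_P=0$ otherwise. Since $v_n\to0$, this gives the expansion, and (6) holds with $\delta^\eta=q$. The last two assertions follow from (6), (7) and the bounds on $W$. ∎

**Proposition 4.** *For every $f\in\mathrm{BMO}$ there is a sequence $\alpha$ with $\|\alpha\|_{\mathcal C}\lesssim\|f\|_*$ such that $f-\widetilde S\mu_\alpha$ is constant. If $f$ has compact support, $\mu_\alpha$ can be chosen finite, and then $f=S\mu_\alpha$.*

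*Proof.* Let $\|f\|_*\le1$. Apply Lemma 2, and expand $a_Q=\sum_P\alpha_P^Q\psi_P$ by Lemma 3. For $I\in\mathcal D$ let $B_I=B(x_I,\sqrt N\ell_I)$. By (6) and Lemma 1(1),
$$\sum_{P\subset I}|\alpha^Q_P|\,\omega(P)\lesssim\omega(Q)\sum_{2^j\le\min(\ell_I,\ell_Q)}\Big(\frac{2^j}{\ell_Q}\Big)^\eta\int_I\Psi_{\ell_Q}(x,x_Q)\,d\omega(x)\lesssim\omega(Q)\,\Theta^\eta_{B_I}(x_Q,\ell_Q).$$
Sum over $Q\in\mathcal A$, and apply Lemma 1(4) to the Carleson measure $\sum_{Q\in\mathcal A}\omega(Q)\delta_{(x_Q,\ell_Q)}$. We get
$$\|\Lambda\|_{\mathcal C}\lesssim1,\qquad\text{where }\Lambda_P=\sum_{Q\in\mathcal A}|\alpha_P^Q|.\tag{9}$$

Put $\alpha'_P=\sum_Q\alpha^Q_P$. For a test function $h$, (4) gives
$$\int(f-g)h\,d\omega=\sum_Q\sum_P\alpha^Q_P\,\omega(P)\,Kh(z_P)=\int h\,\widetilde S\mu_{\alpha'}\,d\omega.$$
The double sum converges absolutely by (1), (3), (9) and Lemma 1(4). Thus $f=\widetilde S\mu_{\alpha'}+g$ modulo constants, with $\|\alpha'\|_{\mathcal C}\lesssim1$ and $\|g\|_*\le\frac12$.

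Apply the same step to $2g$, and continue. After rescaling, the coefficient sequences form a geometrically convergent series in $\|\cdot\|_{\mathcal C}$. By (2) and (3), its sum $\alpha$ has the required property.

If $f$ vanishes off $Q_0$, so does every remainder. By Lemmas 2 and 3, the $n$th step contributes mass $\lesssim2^{-n}\omega(Q_0)$. Hence $\mu_\alpha$ is finite, $S\mu_\alpha\in L^1$, and $S\mu_\alpha-\widetilde S\mu_\alpha$ is constant. So $f-S\mu_\alpha$ is an integrable constant. It is zero because $\omega(\mathbb R^N)=\infty$. ∎

## 5. Proofs of Theorem A and Corollary C

If $E$ is a net, we can choose every $z_P$ in $E$. Proposition 4 then proves (a)⇒(b) and the last assertion of Theorem A. The implication (b)⇒(c) is trivial.

### Proof of (a)⇒(d) and of Corollary C

For any Borel set $E$ and $u\in L^1$ we have the standard equivalence
$$\|\mathcal N_Eu\|_1\approx\sup\Big\{\int|Ku|\,d|\mu|:\ \mu\text{ concentrated on }E,\ \|\mu\|_{\mathcal C}\le1\Big\},\tag{10}$$
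with constants independent of $E$. Finitely supported $\mu$ suffice.

To prove "$\gtrsim$", let $O$ be the open set $\{\mathcal N_Eu>s\}$. The set $E\cap\{|Ku|>s\}$ lies in the tent $\{(y,t):B(y,t)\subset O\}$. A Whitney decomposition shows that this tent has $|\mu|$-measure $\lesssim\omega(O)$. Integrate in $s$.

To prove "$\lesssim$", let $E'\subset E$ be finite. Write $\mathcal N_{E'}u=\sum_{z\in E'}|Ku(z)|\mathbf 1_{A_z}$, with disjoint sets $A_{(y,t)}\subset B(y,t)$. The measure $\sum_z\omega(A_z)\delta_z$ gives mass at most $V(x,2r)$ to $B(x,r)\times(0,r)$, so its Carleson norm is $\lesssim1$. Now let $E'$ increase to a countable dense subset of $E$, and use the continuity of $Ku$.

By (1), (10) and Lemma 1(4), every atom $h$ satisfies $\|\mathcal N_{\mathbb H}h\|_1\lesssim1$. Hence
$$\|\mathcal N_Eu\|_1\le\|\mathcal N_{\mathbb H}u\|_1\lesssim\|u\|_{H^1}.\tag{11}$$

Conversely, let $E$ be a net, choose $z_P\in E$, and suppose that $u$ and $\mathcal N_Eu$ are in $L^1$. Let $f$ be bounded and compactly supported, with $\|f\|_*\le1$. For the finite sums $F_j$ of Lemma 2, Lemma 3 together with (9) and (10) gives
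$$\Big|\int uF_j\,d\omega\Big|\le\sum_P\Lambda_P\,\omega(P)\,|Ku(z_P)|\lesssim\|\mathcal N_Eu\|_1.$$
By dominated convergence and homogeneity, every bounded compactly supported $f$ therefore satisfies
$$\Big|\int uf\,d\omega\Big|\le\big(C\|\mathcal N_Eu\|_1+\tfrac14\|u\|_1\big)\|f\|_*.$$
Take $f=\mathbf 1_{B(0,r)}\operatorname{sgn}u$, for which $\|f\|_*\le2$, and let $r\to\infty$. This yields $\|u\|_1\le4C\|\mathcal N_Eu\|_1$. Consequently $|\int uf\,d\omega|\lesssim\|\mathcal N_Eu\|_1\|f\|_*$ for all $f\in C_c$.

The space $H^1$ is the dual of the BMO-closure of $C_c$ [CW, Theorem 4.1]. So $u\in H^1$ and $\|u\|_{H^1}\lesssim\|\mathcal N_Eu\|_1$, which proves (d).

Corollary C follows from (d) and (10). For finitely supported $\mu$ we have $\int u\,S\mu\,d\omega=\int Ku\,d\mu$, and the signs of the point masses may be chosen freely.

### Proof of (c)⇒(a) and (d)⇒(a)

Suppose that $E$ is not a net. Given $M\ge2$, put $R=M^{1+D/\beta}\ge2M$, and choose $(x_0,r)$ with $E\cap H_R(x_0,r)=\emptyset$. The constants below are independent of $M$ and $R$. Let $B_1=B(x_0,r)$, $B_2=B(x_0,Mr)$, and
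$$h=\frac{\mathbf 1_{B_1}}{\omega(B_1)}-\frac{\mathbf 1_{B_2}}{\omega(B_2)},\qquad f(x)=\min\Big(\log M,\ \log^+\frac{Mr}{|x-x_0|}\Big).$$

By reverse doubling, the average of $\log(s/|x-x_0|)$ over $B(x_0,s)$ is bounded uniformly in $x_0$ and $s$. On a ball $B(x,s)$ with $|x-x_0|\ge2s$, the function $\log|\cdot-x_0|$ oscillates by at most $\log 3$. Any other ball $B(x,s)$ lies in $B(x_0,3s)$ and has comparable measure. Thus $\|\log|\cdot-x_0|\|_*\lesssim1$, and
$$\|f\|_*\lesssim1,\qquad\|h\|_1\le2,\qquad\int fh\,d\omega\ge\log M-C.\tag{12}$$

We claim that every Carleson measure $\mu$ concentrated on $E$ satisfies
$$\int|Kh|\,d|\mu|\lesssim\|\mu\|_{\mathcal C}.\tag{13}$$
For $t\le r$, (K1) gives
$$|Kh|\lesssim\frac{\Theta^1_{B_1}}{\omega(B_1)}+\frac{\Theta^1_{B_2}}{\omega(B_2)}.\tag{14}$$
If $(y,t)\in E$ and $t>r$, then $t+|y-x_0|>Rr$. So $t+|x-y|\ge Rr/2$ for $x\in B_2$. Since $\beta\le\frac12$,
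$$\min(1,Mr/t)^{1/2}\Big(\frac t{t+|x-y|}\Big)^\beta\le(2M/R)^\beta=2^\beta M^{-D}.$$
Also $\|h\|_\infty\lesssim M^D/\omega(B_2)$. So (1) gives $|Kh|\lesssim\Theta^{1/2}_{B_2}/\omega(B_2)$ at such points. Lemma 1(4) now proves (13).

Suppose that (c) holds. The Carleson measures concentrated on $E$ form a Banach space, and $(g,\mu)\mapsto g+\widetilde S\mu$ maps boundedly onto $\mathrm{BMO}/\mathbb R$. By the open mapping theorem, $f=c+g+\widetilde S\mu$ with $\|g\|_\infty+\|\mu\|_{\mathcal C}\le C_E$. Then (2), (12) and (13) give $\log M\lesssim 1+C_E$.

Suppose instead that (d) holds. Then (10) and (13) give $\|h\|_{H^1}\le C_E$, and (12) again gives $\log M\lesssim1+C_E$.

Either conclusion is false for large $M$. This completes the proof of Theorem A. ∎

**Remark.** Condition (K2) cannot be weakened to positivity near the diagonal. Take Lebesgue measure and $k_t(x,y)=t^{-N}\varphi((x-y)/t)$, where $\varphi\ge0$ is smooth and supported in the unit ball. The set $E=\{|y|\ge2t\}$ is a net, but $K\mathbf 1_{B(0,s)}$ vanishes on $E\cap\{t\ge s\}$. With $x_0=0$, estimate (14) then holds on all of $E$ for every $M$, so (c) fails.

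## 6. Proof of Theorem B

Choose $t_j\in\mathcal T\cap[2^j/R,R2^j]$ for $j\in\mathbb Z$. Let $Y$ be the Banach space of sequences $g=(g_j)_{j\in\mathbb Z}$ of measurable functions, with norm $\|g\|_Y=\|\sum_j|g_j|\|_\infty$. The measure $\sum_j(g_j\,d\omega)\otimes\delta_{t_j}$ has Carleson norm at most $\|g\|_Y$. Let $Tg\in\mathrm{BMO}/\mathbb R$ be its image under $\widetilde S$. By (2), for every test function $h$,
$$\int h\,Tg\,d\omega=\sum_j\int Kh(y,t_j)\,g_j(y)\,d\omega(y).\tag{15}$$
Let $e_j$ be the unit vectors of $\ell^2(\mathbb Z)$. We must solve $Tg=f/\lambda$ with $g$ taking values in $\{\pm e_j:j\in\mathbb Z\}$.

### Step 1. Every $f\in\mathrm{BMO}$ equals $Tg$ for some $g$ with $\|g\|_Y\le C_2\|f\|_*$

Let $\|f\|_*\le1$. Apply Proposition 4 with $z_Q=(x_Q,t_j)$ for $Q\in\mathcal D_j$, obtaining $\alpha$. Fix $m\ge1$, and let $Q'$ be the dyadic cube of side $2^{-m}\ell_Q$ containing $x_Q$. If $Q'\subset I\in\mathcal D$, then $Q$ lies in the $m$th ancestor of $I$. Hence
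$$\sum_{Q:\,Q'\subset I}|\alpha_Q|\,\omega(Q)\le L\,\omega(I),\qquad L=C2^{mD}.$$

It follows that there are functions $u_Q\ge0$, vanishing off $Q'$, with
$$\int u_Q\,d\omega=|\alpha_Q|\,\omega(Q),\qquad\sum_Qu_Q\le L.$$
This is the usual passage from Carleson families to sparse ones. For finitely many cubes, proceed in order of increasing size. If $v$ is $L$ minus the sum of the functions already chosen, then $v\ge0$ and $\int_{Q'}v\,d\omega\ge|\alpha_Q|\omega(Q)$. So we can take $u_Q=\vartheta v\mathbf 1_{Q'}$ with $\vartheta\in[0,1]$. The general case follows by taking weak\* limits along a diagonal subsequence.

Put $g_j=\sum_{Q\in\mathcal D_j}(\operatorname{sgn}\alpha_Q)u_Q$, so that $\|g\|_Y\le L$. Let $h$ be a test function on a ball $B$ of radius $r$, with $|h|\le1$. For $Q\in\mathcal D_j$ and $y\in Q'$, the bound on $\nabla_yk_t$ and estimate (1) give
$$|Kh(y,t_j)-Kh(z_Q)|\lesssim\min(2^{-m},r/t_j)\int_B\Psi_{t_j}(x,x_Q)\,d\omega(x)\le2^{-m/2}\,\Theta_B^{1/2}(z_Q).$$
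Integrate against $u_Q$, sum over $Q$, and use (2), (15) and Lemma 1(4). We obtain $\|f-Tg\|_*\le C2^{-m/2}$, with $C$ independent of $m$. Fix $m$ so that this is at most $\frac12$, and iterate.

### Step 2. Approximation by functions with extreme values

Fix $\rho>0$ with $\int\rho\,d\omega=1$, and let $\mathcal H=L^2(\rho\,d\omega;\ell^2(\mathbb Z))$. Then $\|g\|_{\mathcal H}\le\|g\|_Y$.

**Claim.** *If $\theta>0$ and $\|g\|_Y\le\theta$, there are $g^{(n)}$ with values in $\{\pm\theta e_j\}$ such that $\|Tg^{(n)}-Tg\|_*\to0$ and $g^{(n)}\to g$ weakly in $\mathcal H$.*

This is a variant of the disjointification lemma in [U1]. We prove it by Lindenstrauss's extreme point argument [L].

Write $g_j=\theta(b_{j,+}-b_{j,-})$, where $b_{j,\pm}\ge0$ and $\sum_{j,\pm}b_{j,\pm}=1$. To do so, take positive and negative parts, and split the remaining mass equally between $b_{0,+}$ and $b_{0,-}$.

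Fix $n\ge1$. Consider all families of measurable functions $w_{j,\pm}\ge0$ with $\sum w_{j,\pm}\le1$ and
$$\int_Qw_{j,\pm}\,d\omega=\int_Qb_{j,\pm}\,d\omega\qquad\text{for all }Q\in\mathcal D_{-n-2|j|}.$$
They form a nonempty convex set, compact in the product of the weak\* topologies. Let $w$ be an extreme point. Integrating over the cubes of $\mathcal D_0$ shows that $\sum w_{j,\pm}=1$ a.e.

Suppose that two components of $w$ both exceed some $\epsilon>0$ on a set $A$ of positive measure. We may assume that $A$ lies in one cube of the finer of their two grids. Choose $\phi\ne0$ vanishing off $A$, with $|\phi|\le\epsilon$ and $\int\phi\,d\omega=0$. Adding $\pm\phi$ to one component and $\mp\phi$ to the other preserves all the constraints, which contradicts extremality.

Hence the $w_{j,\pm}$ are the indicators of a partition of $\mathbb R^N$. Set $g_j^{(n)}=\theta(w_{j,+}-w_{j,-})$. Then $g^{(n)}_j-g_j$ is bounded by $2\theta$ and has mean zero on each cube of $\mathcal D_{-n-2|j|}$. So each coordinate converges weak\* as $n\to\infty$. Since the sequence is bounded in $\mathcal H$, it converges weakly there.

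The same cancellation, with (K1) and Lemma 1(1)–(2), gives
$$\sup_x\Big|\int k_{t_j}(x,y)\big(g_j^{(n)}-g_j\big)(y)\,d\omega(y)\Big|\lesssim\theta\,\frac{2^{-n-2|j|}}{t_j}\lesssim\theta\,2^{-n-|j|}.$$
Summing over $j$ in (15) yields $\|Tg^{(n)}-Tg\|_*\lesssim\theta2^{-n}$. This proves the claim.

### Step 3. An exact solution

We use an iteration of the kind familiar from convex integration; compare [DS]. By scaling, assume that $\lambda=1$ and $C_2\|f\|_*<1$. We construct $g^n\in Y$, $n\ge0$, such that
$$Tg^n=f,\qquad\|g^n\|_Y<1,\qquad|g^n(y)|_{\ell^2}\ge1-2^{-n}\ \text{ a.e.},\qquad|\langle g^{n+1}-g^n,g^n\rangle_{\mathcal H}|\le2^{-n}.$$

Step 1 supplies $g^0$. Given $g^n$, choose $\theta$ with $\max(\|g^n\|_Y,\,1-2^{-n-2})<\theta<1$. By Step 2 there is $g'$, with values in $\{\pm\theta e_j\}$, such that
$$|\langle g'-g^n,g^n\rangle_{\mathcal H}|\le2^{-n-1},\qquad C_2\|f-Tg'\|_*<1-\theta.$$
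By Step 1 there is $g''$ with $Tg''=f-Tg'$ and $\|g''\|_Y<1-\theta<2^{-n-2}$. Then $g^{n+1}=g'+g''$ has all the required properties.

Now
$$\|g^{n+1}-g^n\|_{\mathcal H}^2=\|g^{n+1}\|_{\mathcal H}^2-\|g^n\|_{\mathcal H}^2-2\langle g^{n+1}-g^n,g^n\rangle_{\mathcal H}\le2^{2-n}.$$
The norms of the increments are summable, so $g^n(y)$ converges in $\ell^2$ to some $g(y)$ for a.e. $y$. The limit satisfies $|g(y)|_{\ell^2}=1$ and $|g(y)|_{\ell^1}\le1$. This forces $g(y)=\varepsilon(y)e_{j(y)}$, with $\varepsilon(y)=\pm1$ and $j(y)$ measurable.

It remains to show that $Tg=f$. Since $|g^n(y)|_{\ell^1}\le1$,
$$|g^n(y)-g(y)|_{\ell^1}\le2\,|g^n_{j(y)}(y)-\varepsilon(y)|\to0\quad\text{a.e.}$$
For a test function $h$, we have $\mathcal N_{\mathbb H}h\in L^1$ by (11). So (15) and dominated convergence give
$$\Big|\int h\,(f-Tg)\,d\omega\Big|\le\int\mathcal N_{\mathbb H}h(y)\,|g^n(y)-g(y)|_{\ell^1}\,d\omega(y)\to0.$$
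Thus $Tg=f$ modulo constants. Taking $t(y)=t_{j(y)}$ proves Theorem B, with $C=C_2$. ∎
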